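\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Cat}{\textsf{-Cat}}
\newcommand{\VCat}{\Vv\textsf{-Cat}}
\newcommand{\VHopf}{\Vv\textsf{-Hopf}}
\newcommand{\VsHopf}{\Vv\textsf{-sHopf}}
\DeclareMathOperator{\colim}{colim}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Free and cofree Hopf categories]{Free and cofree Hopf categories by convolution inversion}
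\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gro{\ss}kopf and Vercruysse that Hopf $\Vv$-categories form a locally presentable category, which is reflective and coreflective among semi-Hopf $\Vv$-categories. The proof applies to every closed symmetric monoidal and locally presentable category $\Vv$, so that their hypothesis of a very flat monoidal product can be dropped. Every semi-Hopf category is the source of a universal convolution invertible morphism and the target of another one. The free and cofree Hopf categories arise by iterating these two constructions countably many times.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

There are two universal ways to turn a monoid into a group: one can adjoin an inverse to each element, or one can discard the elements that have none. They give the two adjoints of the inclusion of groups in monoids.
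\[
\xymatrix{
{\sf Grp} \ar[rr]_\bot^\bot && {\sf Mon} \ar@<-2.5ex>[ll] \ar@<2.5ex>[ll]
}
\]
The inclusion of Hopf algebras in bialgebras over a field has two adjoints as well. The left one is due to Manin \cite{Manin}, following Takeuchi \cite{Takeuchi}, and the existence of the right one was proved by Agore \cite{Agore}. Porst \cite{Porst:limits, Porst:formal} treated commutative rings and then symmetric monoidal base categories, assuming in the latter case that tensor squaring preserves extremal epimorphisms or extremal monomorphisms. Sufficient conditions on a braided base category were given in \cite{AGV}.

Hopf $\Vv$-categories, introduced in \cite{BCV}, are to Hopf algebras what groupoids are to groups, and semi-Hopf $\Vv$-categories are the corresponding generalization of bialgebras. Gro{\ss}kopf and Vercruysse \cite[Theorem 3.9]{GV} proved that $\VHopf$ is locally presentable and that the inclusion $\VHopf\to\VsHopf$ has both adjoints. They assume that $\Vv$ is closed symmetric monoidal and locally presentable, and that its monoidal product is \emph{very flat}: tensoring with any object preserves jointly monic families. Their proof first describes cofree coalgebras and limits of coalgebras explicitly, which is where flatness enters. From this, and from a description of colimits of $\Vv$-categories, it extracts jointly monic and jointly epic families, against which a candidate antipode is tested by a computation in Sweedler notation. A reflection theorem and the adjoint functor theorems then give the result.

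In this paper we prove the same conclusion without flatness, by following the case of monoids more literally. Call a morphism of semi-Hopf categories \emph{regular} if its components are convolution invertible. A semi-Hopf category is then Hopf exactly if its identity is regular. In Section~\ref{se:regular} we attach to each semi-Hopf category $A$ two universal regular morphisms
\[
RA\longrightarrow A\longrightarrow LA,
\]
where $RA$ keeps what is invertible and $LA$ adjoins inverses. Both constructions come down to the fact that a composite of invertible arrows is invertible. The theorem follows formally in Section~\ref{se:main}, together with the formulas
\[
HA=\colim_n L^nA,\qquad H^cA=\lim_n R^nA
\]
for the free and the cofree Hopf category. We need no description of limits or colimits in $\VsHopf$, no reflection theorem, and no property of antipodes beyond their definition. The only results we quote are the general ones in Proposition~\ref{pr:lp}. They do not concern antipodes, and they underlie \cite{GV} as well.

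Several ingredients have precedents. The identities in Lemma~\ref{le:conv} are versions of those behind the classical convolution proof that an antipode reverses multiplication and comultiplication, cf.\ \cite{Sweedler}. Adjoining convolution inverses by generators and relations goes back to \cite{Takeuchi, Manin}, where all powers of the antipode are adjoined at once. The iteration is an instance of Kelly's method of well-pointed endofunctors \cite{Kelly:transfinite}. Ardizzoni, Menini and Saracco \cite{AMS} have already applied that method, with different endofunctors, to obtain free and cofree Hopf algebras on certain classes of bialgebras over a field. What we add is the pair $L$, $R$ and the resulting proof.

\section{Preliminaries on $\Vv$-categories and Hopf $\Vv$-categories}

Throughout, $(\Vv,\ot,I)$ is a closed symmetric monoidal and locally presentable category, and $\Coalg(\Vv)$ is its category of coalgebras $(C,\delta,\epsilon)$. Enriched categories, limits and colimits are small. Associativity and unit constraints are suppressed.

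\subsection{Locally presentable categories}

A category $\Kk$ is \emph{locally presentable} if it is cocomplete and, for some regular cardinal $\lambda$, there is a set of $\lambda$-presentable objects of which every object is a $\lambda$-filtered colimit. Here $P$ is \emph{$\lambda$-presentable} if $\Kk(P,-)$ preserves $\lambda$-filtered colimits. We use the following known facts.

\begin{proposition}\label{pr:lp}
\begin{enumerate}[(i)]
\item A locally presentable category $\Kk$ is complete, and every functor $\Kk^{op}\to\Set$ that sends colimits in $\Kk$ to limits is representable \textup{(\cite[1.28, 1.58]{AR} and the special adjoint functor theorem \cite[V.8]{ML})}.
\item With the tensor product of $\Vv$, the category $\Coalg(\Vv)$ is closed symmetric monoidal and locally presentable, and the forgetful functor to $\Vv$ preserves colimits \textup{\cite[2.7, 3.2]{Porst:monoids}}.
\item If $\Ww$ is closed symmetric monoidal and locally presentable, then $\Ww\Cat$ is locally presentable \textup{\cite[Theorem 4.5]{KL}}.
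\end{enumerate}
\end{proposition}

\subsection{The category of $\Vv$-categories}\label{se:vcat}

A $\Vv$-category $X$ has a set of objects $X^0$, Hom-objects $X_{xy}$, compositions $m:X_{xy}\ot X_{yz}\to X_{xz}$ and units $j_x:I\to X_{xx}$. The category $\VCat$ is monoidal \cite[1.4]{Kelly:book}. The product $X\ot Y$ has objects $X^0\times Y^0$ and Hom-objects $X_{xy}\ot Y_{uv}$, and the unit $\II$ has one object, with Hom-object $I$.

Since $\VCat$ is cocomplete, we can use generators and relations in it, in the following sense. For $M\in\Vv$, let $\mathbf{2}_M$ be the $\Vv$-category on $\{0,1\}$ with Hom-objects $I$ on the diagonal, $M$ at $(0,1)$, and the initial object $\bot$ at $(1,0)$. A $\Vv$-functor $\mathbf{2}_M\to X$ amounts to two objects $x,y$ and a morphism $M\to X_{xy}$. Hence a pushout along $\mathbf{2}_\bot\to\mathbf{2}_M$ freely adjoins a morphism from $M$ to a prescribed Hom-object, and a coequalizer of two $\Vv$-functors $\mathbf{2}_M\rightrightarrows X$ universally identifies two morphisms $M\rightrightarrows X_{xy}$. By taking coproducts, one can adjoin any set of generators, or impose any set of relations, at once.

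\subsection{Semi-Hopf and Hopf $\Vv$-categories}

\begin{definition}[\cite{BCV}]
A \emph{semi-Hopf category} is a category enriched in $\Coalg(\Vv)$, and $\VsHopf=\Coalg(\Vv)\Cat$. A semi-Hopf category $A$ is \emph{Hopf} if there are $\Vv$-morphisms $S_{xy}:A_{xy}\to A_{yx}$ such that, for all $x,y\in A^0$,
\begin{equation}\label{eq:antipode}
m(\id\ot S_{xy})\delta=j_x\epsilon,\qquad m(S_{xy}\ot\id)\delta=j_y\epsilon.
\end{equation}
The Hopf categories form the full subcategory $\VHopf$ of $\VsHopf$.
\end{definition}

By Proposition~\ref{pr:lp}(ii) and (iii), $\VsHopf$ is locally presentable.

Just as a bialgebra is both an algebra in coalgebras and a coalgebra in algebras, we also have
\begin{equation}\label{eq:twoviews}
\VsHopf\cong\Coalg(\VCat).
\end{equation}
Indeed, consider a coalgebra structure $\delta:A\to A\ot A$, $\epsilon:A\to\II$ on a $\Vv$-category $A$. Counitality forces $\delta$ to be the diagonal on objects. The coalgebra axioms then say that each $A_{xy}$ is a coalgebra, and $\Vv$-functoriality of $\delta$ and $\epsilon$ says that $m$ and $j_x$ are coalgebra morphisms. On both sides of \eqref{eq:twoviews}, the morphisms are the $\Vv$-functors whose components are coalgebra morphisms.

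\section{Regular morphisms}\label{se:regular}

\subsection{Convolution}

A coalgebra $C$ and a $\Vv$-category $X$ determine an ordinary category $[C,X]$, the many-object form of the convolution algebra. Its objects are those of $X$, and its arrows from $x$ to $y$ are the $\Vv$-morphisms $C\to X_{xy}$. The identities, and the composite of $f:C\to X_{xy}$ followed by $g:C\to X_{yz}$, are
\[
1_x=j_x\epsilon,\qquad f*g=m(f\ot g)\delta.
\]
A coalgebra morphism $h:D\to C$ and a $\Vv$-functor $F:X\to Y$ induce a functor
\begin{equation}\label{eq:functor}
[C,X]\to[D,Y],\qquad f\mapsto F_{xy}\,f\,h.
\end{equation}

\begin{definition}
A $\Vv$-morphism $C\to X_{xy}$ is \emph{regular} if it is an invertible arrow of $[C,X]$. A $\Vv$-functor $f:A\to X$ on a semi-Hopf category $A$ is \emph{regular} if all its components $f_{xy}:A_{xy}\to X_{fx,fy}$ are regular.
\end{definition}

\begin{lemma}\label{le:ideal}
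\begin{enumerate}[(i)]
\item A semi-Hopf category $A$ is Hopf if and only if $\id_A$ is regular.
\item A composite in $\VsHopf$ is regular as soon as one of its factors is. In particular, a morphism whose domain or codomain is Hopf is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Equations \eqref{eq:antipode} say that $S_{xy}$ is inverse to the arrow $\id:A_{xy}\to A_{xy}$ of $[A_{xy},A]$, which gives (i). Part (ii) holds because the functors \eqref{eq:functor} preserve invertible arrows.
\end{proof}

\begin{lemma}\label{le:conv}
Let $f:C\to X_{xy}$ be regular.
\begin{enumerate}[(i)]
\item If $g:D\to X_{yz}$ is regular, then so is $m(f\ot g):C\ot D\to X_{xz}$.
\item If $g:C\to Y_{uv}$ is regular, then so is $(f\ot g)\delta:C\to (X\ot Y)_{(x,u),(y,v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The counit laws and the unit laws give, respectively,
\begin{align*}
m(f\ot g)&=(f\ot\epsilon_D)*(\epsilon_C\ot g) &&\text{in }[C\ot D,X],\\
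(f\ot g)\delta&=(f\ot j_u)*(j_y\ot g) &&\text{in }[C,X\ot Y].
\end{align*}
Each of the four factors is invertible, being the image of $f$ or $g$ under a functor \eqref{eq:functor}. In the first line we use the coalgebra morphisms $\id\ot\epsilon_D$ and $\epsilon_C\ot\id$. In the second we use the $\Vv$-functors $(-,u):X\to X\ot Y$ and $(y,-):Y\to X\ot Y$.
\end{proof}

\subsection{The universal regular morphism into a semi-Hopf category}

\begin{proposition}\label{pr:R}
For every semi-Hopf category $A$ there is a regular morphism $\iota_A:RA\to A$ in $\VsHopf$ through which every regular morphism $B\to A$ in $\VsHopf$ factors uniquely.
\end{proposition}

\begin{proof}
\ul{Step 1: the Hom-objects}. Fix $x,y\in A^0$. For a coalgebra $C$, let $\Phi(C)$ be the set of regular coalgebra morphisms $C\to A_{xy}$. By \eqref{eq:functor}, $\Phi$ is a subfunctor of $\Coalg(\Vv)(-,A_{xy})$.

To see that $\Phi$ sends colimits to limits, let $(c_k:C_k\to C)$ be a colimit in $\Coalg(\Vv)$, hence also in $\Vv$. We must show that a coalgebra morphism $f:C\to A_{xy}$ is regular if all $fc_k$ are. The inverses $g_k:C_k\to A_{yx}$ of the $fc_k$ form a cocone in $\Vv$, by \eqref{eq:functor} and uniqueness of inverses. So there is $g:C\to A_{yx}$ with $gc_k=g_k$. The equations $f*g=1_x$ and $g*f=1_y$ hold after composing with each $c_k$, and therefore they hold.

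By Proposition~\ref{pr:lp}(i) and (ii), $\Phi$ is representable. That is, there is a regular coalgebra morphism $\iota_{xy}:(RA)_{xy}\to A_{xy}$ through which every regular coalgebra morphism into $A_{xy}$ factors uniquely. It is monic in $\Coalg(\Vv)$, since it represents a subfunctor.

\ul{Step 2: the composition}. The coalgebra morphisms $m(\iota_{xy}\ot\iota_{yz})$ and $j_x$ are regular, the first by Lemma~\ref{le:conv}(i) and the second because it is an identity of $[I,A]$. Their factorizations through $\iota_{xz}$ and $\iota_{xx}$ define compositions and units for $RA$, with $(RA)^0=A^0$. As the $\iota_{xy}$ are monic, the associativity and unit laws are inherited from $A$. Thus $RA$ is a $\Coalg(\Vv)$-category and $\iota_A=(\iota_{xy})$ is a regular morphism.

If $f:B\to A$ is a regular morphism, then each of its components factors uniquely through the corresponding $\iota_{xy}$. These factorizations preserve compositions and units, again because the $\iota_{xy}$ are monic.
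\end{proof}

\subsection{The universal regular morphism out of a semi-Hopf category}

Here we use the second description \eqref{eq:twoviews} of $\VsHopf$, so that the roles of composition and comultiplication are exchanged.

\begin{proposition}\label{pr:L}
For every semi-Hopf category $A$ there is a regular morphism $\eta_A:A\to LA$ in $\VsHopf$ through which every regular morphism $A\to B$ in $\VsHopf$ factors uniquely.
\end{proposition}

\begin{proof}
\ul{Step 1: the $\Vv$-category}. As in Section~\ref{se:vcat}, form $e:A\to A'$ in $\VCat$ by freely adjoining a morphism $s_{xy}:A_{xy}\to A'_{ey,ex}$ for each pair $x,y\in A^0$. Then form $A'\to LA$ by imposing the relations
\[
e_{xy}*s_{xy}=1_{ex},\qquad s_{xy}*e_{xy}=1_{ey},
\]
and let $\eta:A\to LA$ be the composite. By \eqref{eq:functor}, a $\Vv$-functor $LA\to X$ amounts to a $\Vv$-functor $f:A\to X$ together with an inverse of each $f_{xy}$ in $[A_{xy},X]$. Inverses are unique, so composition with $\eta$ is a bijection from $\VCat(LA,X)$ onto the set of regular $\Vv$-functors $A\to X$. In particular, $\eta$ is regular, and it is epic in $\VCat$.

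\ul{Step 2: the comultiplication}. The $\Vv$-functors $(\eta\ot\eta)\delta:A\to LA\ot LA$ and $\epsilon:A\to\II$ are regular, the first by Lemma~\ref{le:conv}(ii) and the second because its components are identities of the categories $[A_{xy},\II]$. So there are $\Vv$-functors $\delta':LA\to LA\ot LA$ and $\epsilon':LA\to\II$ with
\[
\delta'\eta=(\eta\ot\eta)\delta,\qquad \epsilon'\eta=\epsilon.
\]
As $\eta$ is epic, the coassociativity and counit laws are inherited from $A$. Thus $LA$ is a coalgebra in $\VCat$ and $\eta_A=\eta$ is a regular morphism in $\VsHopf$.

If $f:A\to B$ is a regular morphism in $\VsHopf$, then $f=g\eta$ for a unique $\Vv$-functor $g$. We have $\delta_B\, g\eta=(f\ot f)\delta=(g\ot g)\delta'\eta$ and $\epsilon_B\, g\eta=\epsilon=\epsilon'\eta$. Cancelling $\eta$ shows that $g$ lies in $\VsHopf$.
\end{proof}

\section{Existence of free and cofree Hopf categories}\label{se:main}

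The regularity of $\iota_A$ and $\eta_A$ does not say that $RA$ or $LA$ is Hopf. For instance, we have adjoined inverses for the components of $\eta_A$, but not for the new generators $s_{xy}$. The next observation shows that countably many repetitions are enough.

\begin{proposition}\label{pr:key}
If $A$ is the vertex of a colimit cocone or of a limit cone in $\VsHopf$ whose legs are all regular, then $A$ is a Hopf category.
\end{proposition}

\begin{proof}
Let $(\gamma_k:A_k\to A)$ be a colimit cocone with regular legs. By Proposition~\ref{pr:R}, $\gamma_k=\iota_A\gamma'_k$ for unique morphisms $\gamma'_k:A_k\to RA$, and by uniqueness these form a cocone. The induced morphism $r:A\to RA$ satisfies $\iota_A r=\id_A$. Dually, for a limit cone with regular legs, Proposition~\ref{pr:L} gives $r:LA\to A$ with $r\eta_A=\id_A$. In both cases $\id_A$ has a regular factor, so $A$ is Hopf by Lemma~\ref{le:ideal}.
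\end{proof}

We arrive at the main result, which contains \cite[Theorem 3.9]{GV}.

\begin{theorem}\label{th:main}
Let $\Vv$ be a closed symmetric monoidal and locally presentable category. Then $\VHopf$ is locally presentable and is closed under limits and colimits in $\VsHopf$. The inclusion $\VHopf\to\VsHopf$ has a left adjoint $H$ and a right adjoint $H^c$, which are computed in $\VsHopf$ as
\begin{align*}
HA&=\colim\big(A\xrightarrow{\eta_A}LA\xrightarrow{\eta_{LA}}L^2A\longrightarrow\cdots\big),\\
H^cA&=\lim\big(\cdots\longrightarrow R^2A\xrightarrow{\iota_{RA}}RA\xrightarrow{\iota_A}A\big).
\end{align*}
\end{theorem}

\begin{proof}
\ul{Limits and colimits}. The legs of a cone or cocone on a diagram of Hopf categories are regular by Lemma~\ref{le:ideal}(ii). So Proposition~\ref{pr:key} applies.

\ul{The left adjoint}. The legs $\gamma_n:L^nA\to HA$ satisfy $\gamma_n=\gamma_{n+1}\eta_{L^nA}$. Hence they are regular, and $HA$ is Hopf by Proposition~\ref{pr:key}. If $B$ is Hopf, then every morphism $L^nA\to B$ is regular, and so extends uniquely along $\eta_{L^nA}$. Therefore every morphism $A\to B$ extends to a unique cocone on the chain. In other words, composition with $\gamma_0$ is a bijection
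\[
\VHopf(HA,B)\cong\VsHopf(A,B).
\]

\ul{The right adjoint}. The legs $\pi_n:H^cA\to R^nA$ satisfy $\pi_n=\iota_{R^nA}\pi_{n+1}$. Hence they are regular, and $H^cA$ is Hopf. If $B$ is Hopf, then every morphism $B\to R^nA$ is regular, and so lifts uniquely along $\iota_{R^nA}$. Therefore composition with $\pi_0$ is a bijection
\[
\VHopf(B,H^cA)\cong\VsHopf(B,A).
\]

\ul{Local presentability}. We have seen that $\VHopf$ is cocomplete and that the inclusion preserves colimits. Choose $\lambda$ and a set $\mathcal{P}$ of $\lambda$-presentable objects of $\VsHopf$ of which every semi-Hopf category is a $\lambda$-filtered colimit. For $P\in\mathcal{P}$, the functor $\VHopf(HP,-)\cong\VsHopf(P,-)$ on $\VHopf$ preserves $\lambda$-filtered colimits, so $HP$ is $\lambda$-presentable. Write a Hopf category $B$ as a $\lambda$-filtered colimit in $\VsHopf$ of objects $P_k\in\mathcal{P}$. Since $H$ is a reflection, $B\cong HB\cong\colim HP_k$ in $\VHopf$. Thus every Hopf category is a $\lambda$-filtered colimit of objects from the set $\{HP\mid P\in\mathcal{P}\}$.
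\end{proof}

\begin{remark}\label{re:objects}
The morphisms $A\to HA$ and $H^cA\to A$ are bijective on objects. Indeed, for a set $T$, let $E_T$ be the Hopf category with objects $T$ and all Hom-objects equal to $I$. Morphisms $A\to E_T$ are just maps $A^0\to T$, and morphisms $\II\to A$ are just objects of $A$. It now suffices to take $B=E_T$, for all $T$, in the first bijection above and $B=\II$ in the second.
\end{remark}

\section{Conclusions and outlook}

Propositions~\ref{pr:R} and~\ref{pr:L} can be summarized by the bijections
\[
\VsHopf(LA,B)\;\cong\;\{\text{regular morphisms }A\to B\}\;\cong\;\VsHopf(A,RB).
\]
Hence $L$ and $R$ form an adjoint pair of endofunctors of $\VsHopf$, and Theorem~\ref{th:main} is a formal consequence of this two-sided representability. For $\Vv=\Set$, a functor is regular exactly when it sends all arrows to isomorphisms. Then $LA$ is the groupoid of fractions of the category $A$ and $RA$ is its groupoid of isomorphisms, so both iterations stop after one step.

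Very flatness fails for the modules over any commutative ring that has a non-flat module, and in particular for abelian groups. Theorem~\ref{th:main} covers modules over every commutative ring. By Remark~\ref{re:objects} it also restricts to the one-object case: for every $\Vv$ as in the theorem, Hopf algebras in $\Vv$ are reflective and coreflective among bialgebras in $\Vv$.

The corresponding problem for Hopf opcategories, raised at the end of \cite{GV}, is not treated here. Our argument suggests approaching it by asking whether regular morphisms of semi-Hopf opcategories are again representable in each variable.

\end{document}
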